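\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Adm}{\mathit{Adm}}
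\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\setcounter{tocdepth}{2}
\title[The unramified spectrum of a spherical variety]{A short proof of Sakellaridis' theorem on the unramified spectrum of a spherical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-affine spherical variety for a split reductive group over a $p$-adic field. Sakellaridis determined the unramified irreducible quotients of $C_c^\infty(X)$ in general position, computed their multiplicities, and parametrized them by means of the little Weyl group of $X$.

We prove his theorem without resolution of singularities, convergence estimates or residues. Since unipotent orbits on $X$ are closed, the integral over a Borel orbit makes sense as a formal series, and linear algebra then gives the multiplicity formula. The rationality of these series, for orbits of maximal rank, is deduced afterwards from their functional equations.
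\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $k$ be a finite extension of $\mathbb Q_p$, and $\GG$ a split connected reductive $k$-group with Borel subgroup $\BB=\AA\UU$ and Weyl group $W$. Throughout, $\XX$ is a quasi-affine spherical variety over $k$. Thus $\XX$ is normal and geometrically integral, $\GG$ acts on it from the right, and $\BB$ has an open orbit $\mathring\XX$. Ordinary letters denote sets of $k$-points.

In \cite{Sa08}, Sakellaridis showed that the unramified quotients of $C_c^\infty(X)$ are governed by a torus $A_X^*$ and a finite group $W_X$, much as the unramified representations of $G$ are governed by the dual torus and $W$. This result underlies his formula for spherical functions \cite{Sa13} and, through it, recent work on distinction such as \cite{Boi26}. Our purpose is to give an elementary proof.

\subsection{Irreducible quotients and their multiplicities}
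Let $A^*$ be the torus of unramified characters of $A$, let $\delta$ be the modular character of $B$, and put $I(\chi)=\Ind_B^G(\chi\delta^{1/2})$, where $\Ind$ is unnormalized induction. The irreducible subquotients of $I(\chi)$ are said to \emph{lie over} $\chi$. Every irreducible unramified representation lies over some $\chi$.

Let $\AA_X$ be the image in $\AA=\BB/\UU$ of the stabilizer of a point of $\mathring\XX$, and $A_X^*\subset A^*$ the subtorus of characters trivial on $\AA_X(k)$. Let $\PP=\PP(\XX)$ be the stabilizer of $\mathring\XX$ in $\GG$, with Levi subgroup $\LL\supset\AA$. We write $W_L$ for the Weyl group of $\LL$, $\delta_L$ for the modular character of $B\cap L$, and $W^P$ for the set of shortest representatives of $W/W_L$. The little Weyl group $W_X\subset W^P$ is recalled in \S\ref{ssKnop}. Set
$$D=\delta^{1/2}\delta_L^{-1}A_X^*,\qquad N=\{w\in W\mid {}^wD=D\},\qquad h=|H^1(k,\AA_X)|.$$
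In \cite{Sa08} it is assumed that $\mathring X$ has a $B$-invariant measure. In that case $D=\delta^{-1/2}A_X^*$ (see \S\ref{ssformal}), but we will not need the assumption. ``Almost all'' means ``outside a proper Zariski closed subset''. As $A^*\to A^*/W$ is finite, this may be understood on $D$ or on its image.

\begin{theorem}[Sakellaridis]\label{thmA}
\begin{enumerate}
\item There is a non-zero morphism $C_c^\infty(X)\to I(\chi)$ if and only if $\chi\in{}^wD$ for some $w\in W^P$. In particular, an irreducible quotient of $C_c^\infty(X)$ which lies over a point of $A^*$ lies over a point of $D$.
\item For $\chi\in D$, the character $\chi\delta^{1/2}$ extends to $P$. For almost all $\chi\in D$, the representation $\pi_\chi=\Ind_P^G(\chi\delta^{1/2})$ is irreducible, and it is the only irreducible quotient of $C_c^\infty(X)$ lying over $\chi$.
\item We have $W_X\subset N$, and for almost all $\chi\in D$,
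$$\dim\Hom_G(C_c^\infty(X),\pi_\chi)=(N:W_X)\cdot h.$$
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2.1]{Sa08}.

\subsection{Orbit integrals and Knop's action}
The precise form of the theorem also says what the morphisms are. To a $\BB$-orbit $\YY$ one attaches a coset $\Adm_Y$ of a subtorus of $A^*$, whose dimension is the \emph{rank} of $\YY$. For the open orbit this coset is $D$. Integration over a $B$-orbit $\cO\subset Y$ against an eigenmeasure defines, at first formally, a family of morphisms $S^\cO_\chi:C_c^\infty(X)\to I(\chi)$, for $\chi\in\Adm_Y$. Let $\underline S^Y$ be the span of these families over the field $\CC(\Adm_Y)$. We write $\YY\mapsto{}^w\YY$ for Knop's action of $W$ on the orbits of maximal rank, and $T_w:I(\chi)\to I({}^w\chi)$ for the standard intertwining operators.

\begin{theorem}[Sakellaridis]\label{thmB}
\begin{enumerate}
\item If $\YY$ has maximal rank, the families $S^\cO$, $\cO\subset Y$, are rational. For $w\in W^P$ and almost all $\chi\in{}^wD$, the $S_\chi^\cO$ with $\cO\subset Y$ and $\Adm_Y={}^wD$ form a basis of $\Hom_G(C_c^\infty(X),I(\chi))$.
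\item The space $T_w\,\underline S^{\mathring X}$ equals $\underline S^{{}^w\mathring X}$ if $w\in W^P$, and is zero otherwise.
\item There is a basis $S^1,\dots,S^h$ of $\underline S^{\mathring X}$ with the following properties, for $\chi,\chi'$ in a dense open subset of $D$. The morphisms $T_w\circ S^i_{{}^{w^{-1}}\chi}$, for $w$ in a set of representatives of $N/W_X$ and $1\le i\le h$, form a basis of $\Hom_G(C_c^\infty(X),\pi_\chi)$. The quotients $S^i_\chi$ and $S^j_{\chi'}$ are isomorphic (that is, have the same kernel) exactly when $i=j$ and $\chi\in W_X\chi'$.
\end{enumerate}
\end{theorem}

Together, the two theorems give the main result of \cite{Sa08} in its complete form (Theorem 5.3.2 there), along with the interpretation of Knop's action (Theorem 1.4.1 there). As in \cite[\S5.3]{Sa08}, the basis $S^i$ comes from Hilbert's Theorem 90. We do not treat the complements to be found in that paper: explicit choices of this basis, the location of the poles, the rationality of integrals over orbits of smaller rank, twists by additive characters, and the Hecke module.

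\subsection{The method, and earlier work}
The original proof continues the orbit integrals analytically, by Hironaka's theorem and Igusa's method \cite[\S4.5]{Sa08}. It reaches the non-open $\GG$-orbits through repeated resolutions and residues \cite[\S4.6]{Sa08}. It then establishes functional equations, using auxiliary groups and weighted bases adapted to each simple root \cite[\S5.2]{Sa08}, and obtains the multiplicity from them. We make three changes.

First, an orbit integral is treated as a formal series. Its coefficients are integrals over closed subsets of $X$, so there is no question of convergence. An arbitrary linear projection turns the series into a rational family of morphisms (Proposition \ref{basis}). The multiplicity is then a count of orbits, and Theorem \ref{thmA} needs no functional equation.

Second, the non-open $\GG$-orbits are handled by an explicit formula for their admissible characters (Lemma \ref{Gorbits}), which replaces the residues.

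Third, for Theorem \ref{thmB} we prove the functional equations coefficient by coefficient, before rationality is known. Rationality is immediate for an orbit of maximal rank and least dimension, and the equations carry it to the others.

The framework remains that of \cite{Sa08}. From there we take the filtration by Borel orbits, the comparison of admissible characters in semisimple rank one, the count of rational orbits, the use of uniqueness and of a finite-sum expression for $T_w$ in the functional equation, and the final descent. The coefficients of our series also occur there, in Proposition 4.5.2 and Lemma 4.7.4. All that we need is proved again below, and no result of that paper is assumed.

Several other ideas have precedents. Intertwining integrals are treated as formal series in \cite{HKP10}, following Bernstein, and their rationality is derived from Jacquet modules over a function field in \cite[\S IV.1]{Wa03}. Summing a formal series by clearing denominators is familiar from \cite{Br88}. Hong and Sun \cite{HS} extend equivariant distributions either when no boundary orbit carries the character, a principle of which Lemma \ref{small} is an easy instance, or by means of Igusa zeta integrals. Over $\mathbb R$, the extension problem for solvable groups is treated by analytic continuation in \cite{GSS}.

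\subsection{Notation}
Let $\varpi$ be a uniformizer, $q$ the order of the residue field, and $A_0$ the maximal compact subgroup of $A$. For a simple root $\alpha$ we have the reflection $s_\alpha$, the root subgroup $\UU_\alpha$ and the parabolic $\PP_\alpha\supset\BB$. We denote by $\dot s_\alpha$ and $u_\alpha(t)$ the images of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ under a root homomorphism $\mathbf{SL}_2\to\GG$ defined over $k$. The roots and simple roots of $\LL$ are $\Phi_L$ and $\Delta_L$, so that $W^P=\{w\mid w\Delta_L>0\}$. The longest element of $W_L$ is $w_L$.

Let $\fa^*=\Hom(\AA,\mathbb G_m)\otimes\CC$. The absolute value extends to a $W$-equivariant map $\lambda\mapsto|\lambda|$ from $\fa^*$ onto $A^*$, and $\delta=|2\rho|$. If $\cE\subset\fa^*$ is an affine subspace defined over $\mathbb Q$, then $|\cE|$ is a coset of a subtorus of the same dimension. It determines $\cE$, since its positive characters come from the real points of $\cE$. For a root $\beta$ we put $z_\beta(\chi)=\chi(\check\beta(\varpi))$.

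\section{Borel orbits over the algebraic closure}

In this section we work over $\bar k$. There are finitely many $\BB$-orbits on $\XX$ \cite{Br86,Vi86}, so every $\GG$-orbit is again spherical and quasi-affine. We will use Rosenlicht's theorem that an invertible regular function on an orbit of a connected group is an eigenfunction \cite[\S1]{KKV89}.

\subsection{Weights and volume forms}\label{ssweights}
Let $\YY=y\BB$ be an orbit and $\AA_Y$ the image of the stabilizer $\BB_y$ in $\AA$. The weights of the $\BB$-eigenfunctions on $\YY$ form the group $\cX(\YY)$ of characters trivial on $\AA_Y$. Put $\fa_Y^*=\cX(\YY)\otimes\CC$ and $\rk\YY=\dim\fa_Y^*$.

The determinant of $\BB_y$ on $T_y\YY$ factors through $\AA_Y$, so it extends to a character $\nu_Y$ of $\AA$. Hence $\YY$ has a volume form (a nowhere vanishing form of top degree) $\omega$ with $b^*\omega=\nu_Y(b)\omega$. Any other volume form is $\omega$ times an invertible function, and is therefore an eigenform with weight in $\nu_Y+\cX(\YY)$. We define
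$$\cE_Y=-\rho-\nu_Y+\fa_Y^*,\qquad \Adm_Y=|\cE_Y|.$$
For $\XX$, or a $\GG$-orbit in it, these symbols refer to the open $\BB$-orbit.

\subsection{Semisimple rank one}
Let $\alpha$ be a simple root, $s=s_\alpha$, and $\VV\subset\XX$ a $\PP_\alpha$-orbit. The stabilizer in $\PP_\alpha$ of a point of $\VV$ acts on $\PP_\alpha/\BB=\mathbb P^1$ through a subgroup of $\mathbf{PGL}_2$, whose orbits correspond to the $\BB$-orbits in $\VV$. This subgroup has positive dimension. It is therefore the whole group (type G), a group between a Borel subgroup and its unipotent radical (type U), a torus (type T), or the normalizer of a torus (type N). We call this the type of $(\YY,\alpha)$, for any $\BB$-orbit $\YY\subset\VV$.

\begin{lemma}\label{rankone}
Let $\YY$ be the open $\BB$-orbit in $\VV$, and $\ZZ$ another one, if there is any.
\begin{enumerate}
\item The coroot $\check\alpha$ vanishes on $\fa_Y^*$ if and only if the type is G.
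\item In type U, the map $(z,u)\mapsto z\dot su$ is an isomorphism $\ZZ\times\UU_\alpha\to\YY$. Moreover $\cX(\YY)=s\cX(\ZZ)$ and $\cE_Y=s\cE_Z$.
\item In types T and N, $\rk\YY=\rk\ZZ+1$ and $\cE_Y=\cE_Z+\CC\alpha$. Hence $\cE_Z\subset\cE_Y=s\cE_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\YY=\VV$, every $\BB$-eigenfunction on $\YY$ is invertible, hence is a $\PP_\alpha$-eigenfunction, and its weight is orthogonal to $\check\alpha$. Otherwise, since $\VV$ is quasi-affine, the ideal of $\VV\smallsetminus\YY$ in $\bar k[\VV]$ is non-zero, and so contains a $\BB$-eigenfunction. If its weight were orthogonal to $\check\alpha$, it would be a $\PP_\alpha$-eigenfunction and could not vanish on $\VV\smallsetminus\YY$.

(2) The stabilizer $\HH\subset\PP_\alpha$ of a point of $\ZZ$ lies in $\BB$. Thus $\ZZ=\HH\backslash\BB$ and $\YY=\HH\backslash\BB\dot s\UU_\alpha=\ZZ\times\UU_\alpha$. In these coordinates $a\in\AA$ acts by $(z,u)\mapsto(z\,\dot sa\dot s^{-1},a^{-1}ua)$. The invertible functions on the product come from $\ZZ$, whence $\cX(\YY)=s\cX(\ZZ)$. The product volume form has weight $s\nu_Z-\alpha$, and $-\rho-(s\nu_Z-\alpha)=s(-\rho-\nu_Z)$.

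(3) Let $\mathbf C\subset\BB$ be the kernel of $\PP_\alpha\to\mathbf{PGL}_2$. The projection $\mathbf C\to\ker\alpha\subset\AA$ is invariant under conjugation by $\PP_\alpha$. Take $z\in\ZZ$ and $y=zp\in\YY$. The image of $\BB_z$ in $\mathbf{PGL}_2$ is a maximal torus, so $\alpha$ maps $\AA_Z$ onto $\mathbb G_m$, and the image of $\mathbf C_z$ in $\AA$ is $\AA_Z\cap\ker\alpha$. The image of $\BB_y$ in $\mathbf{PGL}_2$ is finite, so $\mathbf C_y=p^{-1}\mathbf C_zp$ has finite index in $\BB_y$. Hence $\AA_Z\cap\ker\alpha$ has finite index in $\AA_Y$, and $\fa_Y^*=\fa_Z^*\oplus\CC\alpha$.

An element $c\in\mathbf C_z$ has the same determinant on $T_z\VV$ as $p^{-1}cp$ has on $T_y\VV=T_y\YY$. It acts trivially on $T_z\VV/T_z\ZZ$, which is a quotient of $\operatorname{Lie}\PP_\alpha/\operatorname{Lie}\BB$. So $\nu_Y$ and $\nu_Z$ agree on $\AA_Z\cap\ker\alpha$, and $\nu_Y-\nu_Z\in\fa_Y^*$.
\end{proof}

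\subsection{The $\GG$-orbits}
Let $\ZZ\subset\XX$ be a $\GG$-orbit, $\PP(\ZZ)$ the stabilizer of its open $\BB$-orbit $\mathring\ZZ$, and $\LL'\supset\AA$ the Levi subgroup of $\PP(\ZZ)$. The local structure theorem (\cite{BLV86}, \cite[\S2]{Kn94}) states that $\mathring\ZZ\simeq\LL_0\backslash\PP(\ZZ)$ for a subgroup $\LL_0$ with $[\LL',\LL']\subset\LL_0\subset\LL'$.

\begin{lemma}\label{Gorbits}
\begin{enumerate}
\item We have $\fa_Z^*\subset\fa_X^*$, with equality only if $\ZZ$ is open.
\item The roots of $\LL'$ are the roots $\beta$ such that $\check\beta$ vanishes on $\fa_Z^*$. In particular $\LL\subset\LL'$.
\item We have $\cE_Z=w_{L'}(\rho+\fa_Z^*)$. In particular $\Adm_X=D$ and $\cE_Z\subset w_{L'}w_L\,\cE_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\XX$ is quasi-affine, the image $\mathcal A$ of $\bar k[\XX]$ in $\bar k[\ZZ]$ has fraction field $\bar k(\ZZ)$. For a $\BB$-eigenfunction $g\in\bar k(\ZZ)$, the ideal $\{f\in\mathcal A\mid fg\in\mathcal A\}$ is non-zero and $\BB$-stable, so it contains an eigenfunction. Thus $g$ is a ratio of two eigenfunctions in $\mathcal A$. By complete reducibility these lift to eigenfunctions $f_1,f_2\in\bar k[\XX]$. It follows that $\cX(\ZZ)\subset\cX(\XX)$, and that $\cX(\ZZ)$ is generated by dominant weights.

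If $\ZZ$ is not open, its ideal contains an eigenfunction $f$, say of weight $\lambda$. Suppose that $n\lambda$, with $n\geq1$, is the weight of some $g$ as above. Then $f_1$ and $f^nf_2$ have the same weight, so they are proportional. This is impossible, as only the second vanishes on $\ZZ$. Hence $\lambda\notin\fa_Z^*$.

(2) For simple roots this is Lemma \ref{rankone}(1). In general, a positive coroot is orthogonal to a dominant weight only if all the simple coroots occurring in it are.

(3) The orbit $\mathring\ZZ$ is the product of the torus $\LL_0\backslash\LL'$ and the unipotent radical of $\PP(\ZZ)$. The product of their invariant forms has weight $\nu_Z=2\rho_{L'}-2\rho$, so $-\rho-\nu_Z=\rho-2\rho_{L'}=w_{L'}\rho$. By (2), $w_{L'}$ fixes $\fa_Z^*$ pointwise. The last assertion follows from $\rho+\fa_Z^*\subset\rho+\fa_X^*$.
\end{proof}

Since $s_\alpha$ permutes the positive roots other than $\alpha$, part (2) gives, for $w\in W^P$ and $\alpha$ simple,
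\begin{equation}\label{coset}
s_\alpha w\in W^P\iff\alpha\notin w\Phi_L\iff\check\alpha\text{ is not constant on }w\cE_X.
\end{equation}

\begin{proposition}\label{contain}
Let $\YY$ be any $\BB$-orbit. Then $\cE_Y\subset w\cE_X$ for some $w\in W^P$, and in particular $\rk\YY\le\rk\XX$. If the ranks are equal, $\YY$ is joined to $\mathring\XX$ by a sequence of steps of type U.
\end{proposition}

\begin{proof}
We use descending induction on $\dim\YY$. If $\YY$ is open in $\YY\PP_\alpha$ for every $\alpha$, its closure is $\GG$-stable, so $\YY=\mathring\ZZ$ for a $\GG$-orbit $\ZZ$. Both claims then follow from Lemma \ref{Gorbits}, because $w_{L'}w_L\in W^P$.

Otherwise, some $\YY\PP_\alpha$ has an open orbit $\YY'\ne\YY$, and $\cE_{Y'}\subset w\cE_X$ with $w\in W^P$. By Lemma \ref{rankone}, $\cE_Y\subset s_\alpha w\cE_X$, and $\check\alpha$ is not constant on $\cE_{Y'}$. So $s_\alpha w\in W^P$ by \eqref{coset}. If $\rk\YY=\rk\XX$, the rank cannot increase, so the step is of type U and $\rk\YY'=\rk\XX$.
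\end{proof}

\subsection{Knop's action}\label{ssKnop}
For $\YY$ of maximal rank, let ${}^{s_\alpha}\YY$ be the other orbit in $\YY\PP_\alpha$ if $(\YY,\alpha)$ is of type U, and $\YY$ itself otherwise. As in \cite[\S2.2]{Sa08}, the following may serve as the definition of $W_X$.

\begin{theorem}[Knop \cite{Kn95}]
These involutions define an action of $W$ on the set of $\BB$-orbits of maximal rank. The stabilizer of $\mathring\XX$ is $W_X\ltimes W_L$, and $W_X$ is its intersection with $W^P$.
\end{theorem}

\begin{corollary}\label{count}
\begin{enumerate}
\item The orbits of maximal rank are the ${}^w\mathring\XX$ with $w\in W^P$. For such $w$ we have $\cE_{{}^w\mathring X}=w\cE_X$, and a reduced word for $w$ leads from $\mathring\XX$ to ${}^w\mathring\XX$ with no step of type G.
\item We have $W_X\subset N$ and $W^PN=W^P$. The orbits $\YY$ with $\Adm_Y=D$ are in bijection with $N/W_X$, under $w\mapsto{}^w\mathring\XX$.
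\end{enumerate}
\end{corollary}

\begin{proof}
(1) The action is transitive by Proposition \ref{contain}, and $W_L$ fixes $\mathring\XX$. For the rest we use induction on the length. Let $w=s_\alpha w'\in W^P$ with $w'$ shorter. Then $w'\in W^P$, so $\YY={}^{w'}\mathring\XX$ has $\cE_Y=w'\cE_X$. By \eqref{coset} and Lemma \ref{rankone}(1), $(\YY,\alpha)$ is not of type G. In types T and N, $\YY$ is open in $\YY\PP_\alpha$ because its rank is maximal. So Lemma \ref{rankone} gives $\cE_{{}^{s_\alpha}Y}=s_\alpha\cE_Y$ in every case.

(2) By Lemma \ref{Gorbits}, $\Delta_L$ is the set of roots $\beta$ such that $\check\beta$ is identically $-1$ on $\cE_X$. Hence $N$ permutes $\Delta_L$, so $W^PN=W^P$, and in particular $N\subset W^P$. By (1), $W_X\subset N$, and the orbits with $\cE_Y=\cE_X$ are the $N$-translates of $\mathring\XX$. The stabilizer of $\mathring\XX$ in $N$ is $W_X$.
\end{proof}

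\section{Rational points}

\subsection{Orbits of $B$ and of $A_0U$}
We return to the field $k$. We need two classical theorems. A homogeneous variety of a split connected solvable $k$-group has a $k$-point \cite[15.11]{Bo91}. The orbits of a unipotent group on a quasi-affine variety are closed \cite[Theorem 2]{Ro61}. Recall also that, in characteristic zero, unipotent groups have trivial Galois cohomology, and orbit maps are submersions, hence open on $k$-points.

\begin{lemma}\label{points}
\begin{enumerate}
\item If a $\BB$-orbit $\YY$ has a $k$-point, then $Y$ consists of $|H^1(k,\AA_Y)|$ orbits of $B$. This number is finite, and each of these orbits is open in $Y$.
\item If $\YY$ has maximal rank, then $Y$ consists of exactly $h$ orbits of $B$.
\item Every orbit of $A_0U$ is closed in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point $y\in Y$ defines a map $\YY\to\AA/\AA_Y$ whose fibers are the $\UU$-orbits. The $k$-points of the fiber over a $k$-point form exactly one $U$-orbit. So $Y/B$ is the cokernel of $A\to(\AA/\AA_Y)(k)$. By Hilbert's Theorem 90 this is $H^1(k,\AA_Y)$, a finite product of groups $k^\times/(k^\times)^n$.

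(2) The open orbit is Galois-stable, and if one of the two orbits in a step of type U is Galois-stable, so is the other. By Proposition \ref{contain}, $\YY$ is defined over $k$, and thus has a $k$-point. By Lemma \ref{rankone}(2), $\AA_Y$ is $W$-conjugate to $\AA_X$.

(3) For $x\in X$ the set $xU=(x\UU)(k)$ is closed, and $A_0$ is compact.
\end{proof}

\section{Mackey theory with formal coefficients}

\subsection{Jacquet modules}\label{ssJacquet}
Let $R=\CC[A/A_0]=\CC[A^*]$. For a smooth representation $\sigma$ of $B$, let $J(\sigma)$ be its space of $A_0U$-coinvariants, twisted by $\delta^{-1/2}$. This is an exact functor to $R$-modules. For a representation of $G$, Frobenius reciprocity reads
$$\Hom_G(\sigma,I(\chi))=\Hom_R(J(\sigma),\CC_\chi).$$
If $\sigma$ has finite length, the characters occurring in $J(\sigma)$ are called its \emph{exponents}. An irreducible $\sigma$ embeds in $I(\chi)$ if and only if $\chi$ is one of its exponents. We use the following standard facts (\cite[\S2]{BZ77}, \cite[\S\S2--3]{Ca80}).
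\begin{itemize}
\item Every non-zero subquotient of $I(\chi)$ has an exponent.
\item Counted with multiplicity, the exponents of $I(\chi)$ are the ${}^w\chi$, $w\in W$. If $\chi\delta^{1/2}$ extends to $P$, those of the subrepresentation $\Ind_P^G(\chi\delta^{1/2})$ are the ${}^w\chi$, $w\in W^P$.
\item The operator $T_w$ is rational in $\chi$ and factors along any reduced word for $w$. It is defined at $\chi$ if $z_\beta(\chi)\neq1$ for all $\beta>0$ with $w\beta<0$. It is an isomorphism if, in addition, $z_\beta(\chi)\ne q^{\pm1}$ for these $\beta$.
\end{itemize}
For a locally closed $B$-stable subset $\Omega\subset X$ we put $M(\Omega)=J(C_c^\infty(\Omega))$, and we write $M=M(X)$.

\subsection{Formal orbit integrals}\label{ssformal}
Let $D'$ be a coset of a subtorus of $A^*$. The ring $\CC[D']$ is the direct sum of the lines spanned by the monomials $\chi\mapsto\chi(a)$, $a\in A$. Let $\CC[[D']]$ be the direct product of the same lines. It is a $\CC[D']$-module, whose elements are formal series with no condition on their support. Put
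$$F=\CC(D'),\qquad \widehat F=\CC[[D']]\otimes_{\CC[D']}F.$$
Since localization is exact, $\widehat F$ is an $F$-vector space containing $F$. We call a series $\Sigma$ \emph{rational} if its image in $\widehat F$ lies in $F$. This means that $Q\Sigma=Q'$ for some $Q,Q'\in\CC[D']$ with $Q\ne0$. Wherever such a series converges absolutely and $Q\neq0$, its sum is $Q'/Q$.

Let $\cO=yB$ be a $B$-orbit in $X$, and $\YY=y\BB$. Choose a volume form $\omega$ on $\YY$ defined over $k$, of weight $\nu$, as in \S\ref{ssweights}. Then $\Adm_Y$ is the coset through $\chi_0=|-\rho-\nu|$ of the torus $|\fa_Y^*|$. The character group of this torus is
$$\Gamma=\Hom(\mathbb G_m,\AA)/\cX(\YY)^\perp=A/A_0\AA_Y(k)=B/B_yA_0U.$$
For $\gamma\in\Gamma$, let $e^\gamma$ be the function $\chi\mapsto(\chi\chi_0^{-1})(\gamma)$ on $\Adm_Y$. Let $\cO_\gamma$ be the set of points $yb$ with $b$ in the class $\gamma$. The $\cO_\gamma$ are the $A_0U$-orbits in $\cO$. They are open in $\cO$, and \emph{closed in $X$} by Lemma \ref{points}. So for any locally closed $B$-stable $\Omega\supset\cO$ and any $\phi\in C_c^\infty(\Omega)$ we may define
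\begin{equation}\label{series}
S^\cO(\phi)=\sum_{\gamma\in\Gamma}\Big(\int_{\cO_\gamma}\phi\,|\omega|\Big)e^{-\gamma}\ \in\CC[[\Adm_Y]].
\end{equation}
Other choices of $y$ and $\omega$ multiply $S^\cO$ by a unit of $\CC[\Adm_Y]$.

This is the expansion of the integral of $\phi$ against the eigenmeasure $(\chi_0\chi^{-1})(b)\,|\omega|(yb)$ on $\cO$. So when the series is rational, it represents the family which \cite{Sa08} defines by continuation from a region of convergence.

\begin{example}
For $\mathbb G_m$ acting on the line and $\phi$ the characteristic function of the integers, the series of the open orbit is a multiple of $\sum_{j\ge0}\chi(\varpi)^{-j}$. In $\widehat F$ this sum equals $(1-\chi(\varpi)^{-1})^{-1}$.
\end{example}

\begin{lemma}\label{single}
Formula \eqref{series} defines an $R$-linear map $M(\Omega)\to\CC[[\Adm_Y]]$. For $\Omega=\cO$ it is an isomorphism onto $\CC[\Adm_Y]$.
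\end{lemma}

\begin{proof}
If $b\in B$ has class $\gamma$, a change of variables gives
$$S^\cO(b\phi)=|\nu(b)|^{-1}e^\gamma S^\cO(\phi)=\chi\delta^{1/2}(b)\,S^\cO(\phi).$$
This is the first claim. For the second, $C_c^\infty(\cO)=\bigoplus_\gamma C_c^\infty(\cO_\gamma)$. An invariant distribution on a homogeneous space is unique up to a scalar, so integration against $|\omega|$ identifies the $A_0U$-coinvariants of each summand with $\CC$.
\end{proof}

In particular, if $\mathring X$ has a $B$-invariant measure, then $\delta^{-1/2}\in\Adm_X=D$, and so $D=\delta^{-1/2}A_X^*$.

\subsection{Support and rank}
Number the $B$-orbits $\cO_1,\dots,\cO_m$ of $X$ in order of non-decreasing dimension, and let $D_j=\Adm_Y$ for $\cO_j\subset Y$. By Lemma \ref{points}, each $X_j=\cO_1\cup\dots\cup\cO_j$ is closed. Lemma \ref{single} gives exact sequences
\begin{equation}\label{filtration}
0\to\CC[D_j]\to M(X_j)\to M(X_{j-1})\to0.
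\end{equation}
Thus $M$ is finitely generated over $R$, and its support is the union of the $D_j$. The same holds for any $M(\Omega)$, with the orbits contained in $\Omega$. By Proposition \ref{contain} and Corollary \ref{count},
\begin{equation}\label{support}
\supp M=\bigcup_{w\in W^P}{}^wD.
\end{equation}

Fix a component $D'={}^wD$ of the support, with $F$ and $\widehat F$ as above. The elements of $\Hom_R(M,F)$ are the rational families of morphisms $C_c^\infty(X)\to I(\chi)$, $\chi\in D'$. The module $M\otimes_R\CC[D']$ is free over a dense open subset of $D'$. Hence a basis of $\Hom_R(M,F)$ specializes, for almost all $\chi\in D'$, to a basis of $\Hom_G(C_c^\infty(X),I(\chi))$.

The next proposition takes the place of analytic continuation.

\begin{proposition}\label{basis}
Let $r:\widehat F\to F$ be any $F$-linear map which is the identity on $F$. The maps $r\circ S^{\cO_j}$ with $D_j=D'$ form a basis of $\Hom_R(M,F)$.
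\end{proposition}

\begin{proof}
From \eqref{filtration} we get the exact sequence
$$0\to\Hom_R(M(X_{j-1}),F)\to\Hom_R(M(X_j),F)\to\Hom_R(\CC[D_j],F).$$
The last term vanishes unless $D'\subset D_j$, which by dimension forces $D_j=D'$. In that case it is the line spanned by the inclusion $\CC[D']\to F$. By Lemma \ref{single}, this inclusion is the image of $r\circ S^{\cO_j}\in\Hom_R(M(X_j),F)$. The claim follows by induction on $j$.
\end{proof}

Take $D'=D$. By Corollary \ref{count}(2) and Lemma \ref{points}(2), the basis has $(N:W_X)\,h$ elements. So for almost all $\chi\in D$,
\begin{equation}\label{mult}
\dim\Hom_G(C_c^\infty(X),I(\chi))=(N:W_X)\cdot h.
\end{equation}

\subsection{Proof of Theorem \ref{thmA}}\label{ssgeneral}
Part (1) follows from \eqref{support}, Nakayama's lemma and Frobenius reciprocity.

For $\chi\in D$ we have $\chi\delta^{1/2}=|\lambda|$ with $\lambda\in2\rho-2\rho_L+\fa_X^*$. Such a $\lambda$ is orthogonal to the coroots of $\LL$, so $\chi\delta^{1/2}$ extends to $P$. Call $\chi\in D$ \emph{general} if
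\begin{enumerate}
\item[(a)] $z_\beta(\chi)\notin\{1,q,q^{-1}\}$ for all roots $\beta\notin\Phi_L$;
\item[(b)] ${}^w\chi\ne\chi$ for all $w\ne1$;
\item[(c)] ${}^w\chi\notin D$ for all $w\notin N$.
\end{enumerate}
Almost all $\chi$ are general: for (a) use Lemma \ref{Gorbits}(2), for (b) note that $|w_L\rho|\in D$, and (c) holds because $D$ is irreducible. Let $\chi$ be general.

Any composition factor of $\pi_\chi$ has an exponent ${}^w\chi$ with $w\in W^P$, so it embeds in $I({}^w\chi)$. By (a), $I({}^w\chi)\simeq I(\chi)$, so this factor also has the exponent $\chi$. By (b), that exponent occurs only once in $\pi_\chi$. Hence $\pi_\chi$ is irreducible.

The exponents of $I(\chi)/\pi_\chi$ are the ${}^w\chi$ with $w\notin W^P$. None of them lies in $\supp M$. Indeed, if ${}^w\chi\in{}^{w'}D$ with $w'\in W^P$, then $w\in w'N\subset W^P$, by (c) and Corollary \ref{count}(2). Since $J$ is exact, no non-zero subquotient of $I(\chi)/\pi_\chi$ is a quotient of $C_c^\infty(X)$.

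It follows that no irreducible representation over $\chi$ other than $\pi_\chi$ is a quotient of $C_c^\infty(X)$, and that every morphism $C_c^\infty(X)\to I(\chi)$ has its image in $\pi_\chi$. Together with \eqref{mult}, this proves (2) and (3).\qed

\section{Functional equations and rationality}

To prove Theorem \ref{thmB} we show that the projection $r$ can be dispensed with. In this section $\YY$ has maximal rank, and $F$, $\widehat F$ refer to $D'=\Adm_Y$. We regard $\underline S^Y$ as the $F$-span of the $S^\cO$, $\cO\subset Y$, in $\Hom_R(M,\widehat F)$. By Proposition \ref{basis} its dimension is $h$.

\subsection{Boundaries of smaller rank}

\begin{lemma}\label{small}
Let $\Omega\subset X$ be locally closed and $B$-stable. Assume that $Y$ is open in $\Omega$ and that all other orbits in $\Omega$ have smaller rank. Then there is a non-zero $Q\in\CC[D']$ such that $QS^\cO$ maps $M(\Omega)$ into $\CC[D']$, for every $\cO\subset Y$. These $S^\cO$ form a basis of $\Hom_R(M(\Omega),F)$.
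\end{lemma}

\begin{proof}
The support of $M(\Omega)/M(Y)=M(\Omega\smallsetminus Y)$ has smaller dimension than $D'$. So $QM(\Omega)\subset M(Y)$ for some $Q\in R$ which is non-zero on $D'$. In particular, a map $M(\Omega)\to F$ is determined by its restriction to $M(Y)$. Now apply Lemma \ref{single}.
\end{proof}

\subsection{Simple reflections}
Let $\alpha$ be a simple root such that $(\YY,\alpha)$ is not of type G. Write $s=s_\alpha$, $u=u_\alpha$ and $z=z_\alpha$. By Lemma \ref{rankone}, $z$ is not constant on $D'$, and $\Adm_{{}^sY}={}^sD'$. We identify functions and series on ${}^sD'$ with those on $D'$ by the substitution $\chi\mapsto{}^s\chi$.

Let $\Omega$ be $X$ or $(\YY\PP_\alpha)(k)$. Composition with $T_s$, which involves only the action of $P_\alpha$, is a bijection from the rational families $S\in\Hom_R(M(\Omega),F)$ to those over ${}^sD'$. It is given by the continuation of $\int_kS(\dot su(t)\phi)\,dt$. Choose $n$ such that $\phi$ is fixed by the image of $\left(\begin{smallmatrix}1&0\\t^{-1}&1\end{smallmatrix}\right)$ whenever $|t|>q^n$. The identity
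$$\begin{pmatrix}0&-1\\1&t\end{pmatrix}=\begin{pmatrix}t^{-1}&-1\\0&t\end{pmatrix}\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}$$
shows, for any $R$-linear map $S$ on $M(\Omega)$, that
\begin{equation}\label{tail}
S(\dot su(t)\phi)=q^{-j}z^jS(\phi)\qquad\text{if }|t|=q^j>q^n.
\end{equation}
Therefore
\begin{equation}\label{Ts}
T_sS(\phi)=\int_{|t|\le q^n}S(\dot su(t)\phi)\,dt+(1-q^{-1})\frac{z^{n+1}}{1-z}\,S(\phi),
\end{equation}
where the integral is a finite sum. As $M(\Omega)$ is finitely generated,
$$\Hom_R(M(\Omega),\widehat F)=\Hom_R(M(\Omega),F)\otimes_F\widehat F.$$
So $T_s$ extends to a bijection between the spaces of $\widehat F$-valued maps, still given by \eqref{Ts}.

\begin{proposition}\label{equation}
We have $T_s\,\underline S^Y=\underline S^{{}^sY}$.
\end{proposition}

\begin{proof}
Both sides have dimension $h$, so one inclusion suffices. Put $\VV=\YY\PP_\alpha$.

\emph{Type U.} Since $T_s^2$ is a non-zero scalar, we may assume that $\YY$ is the closed orbit in $\VV$. By Lemma \ref{rankone}(2), the $h$ sets $\cO'=\cO\dot sU_\alpha=\cO\dot sB$, for $\cO\subset Y$, partition ${}^sY$. They are therefore its $B$-orbits. On $\cO'$ we use the base point $y\dot s$ and the form $\omega\wedge dt$, which replaces $\chi_0$ by ${}^s\chi_0$. The eigenfunctions on ${}^s\YY$ are the functions $x\dot su(t)\mapsto f(x)$, with $f$ an eigenfunction on $\YY$, and the weights correspond under $s$. Their absolute values determine the index $\gamma$, so $\cO'_{s\gamma}=\cO_\gamma\dot sU_\alpha$.

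By Fubini's theorem, for $\phi\in C_c^\infty(X)$,
$$S^{\cO'}(\phi)=\int_kS^\cO(\dot su(t)\phi)\,dt$$
coefficient by coefficient, each coefficient being an integral over a compact set. By \eqref{tail}, the range $|t|>q^n$ contributes $\Sigma=(1-q^{-1})\sum_{j>n}z^jS^\cO(\phi)$, a sum which is finite in each coefficient. It telescopes:
$$(1-z)\Sigma=(1-q^{-1})z^{n+1}S^\cO(\phi).$$
Comparing with \eqref{Ts}, we get $S^{\cO'}=T_sS^\cO$.

\emph{Types T and N.} Here ${}^s\YY=\YY$ and ${}^sD'=D'$, and Lemma \ref{small} applies to $\Omega=V$. So for each $\cO\subset Y$ there are $c_{\cO'}\in F$ such that
\begin{equation}\label{relation}
T_sS^\cO(\phi)-\sum_{\cO'\subset Y}c_{\cO'}S^{\cO'}(\phi)=0
\end{equation}
for $\phi\in C_c^\infty(V)$. We must prove the same for $\phi\in C_c^\infty(X)$.

Fix a compact open subgroup $K_1\subset P_\alpha$, and consider only $K_1$-invariant functions, on $V$ or on $X$. For all of them, \eqref{Ts} is one fixed finite sum. Multiply the left side of \eqref{relation} by a non-zero element of $\CC[D']$ which clears the denominators. We obtain a map $\Xi$ with values in $\CC[[D']]$. Each coefficient of $\Xi$ is a finite linear combination of integrals over sets $\cO'_\gamma p$, with $\cO'\subset Y$ and $p\in P_\alpha$. These sets lie in $V$ and are closed in $X$. By Lemma \ref{small} we can choose the multiplier so that $\Xi$ maps $C_c^\infty(V)^{K_1}$ into $\CC[D']$. Then $\Xi$ vanishes on that space, by \eqref{relation}.

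Now let $\phi\in C_c^\infty(X)^{K_1}$, and fix one coefficient of $\Xi$. The finitely many sets involved meet $\supp\phi$ in a compact subset $C$ of $V$. The set $CK_1$ is compact and open in $V$. Let $\phi'\in C_c^\infty(V)^{K_1}$ be equal to $\phi$ on $CK_1$ and to zero elsewhere. Then $\phi$ and $\phi'$ agree on the sets involved, so the chosen coefficient of $\Xi(\phi)$ equals that of $\Xi(\phi')$, which is zero. Hence $\Xi(\phi)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
(1) Among the orbits of maximal rank choose one, $\YY_0$, of least dimension. Lemma \ref{small} applies to the closed set $\Omega=\overline{\YY}_0(k)$, so the elements of $\underline S^{Y_0}$ are rational. Every orbit of maximal rank is joined to $\YY_0$ by steps of type U, and $T_s$ preserves rationality. By Proposition \ref{equation}, the elements of every $\underline S^Y$ are rational. Thus $r\circ S^{\cO_j}=S^{\cO_j}$ in Proposition \ref{basis}, which gives the asserted basis.

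(2) For $w\in W^P$, apply Proposition \ref{equation} along a reduced word, as Corollary \ref{count}(1) allows. For $w\notin W^P$ and $\chi$ general, $T_w$ is defined by (b), and we saw in \S\ref{ssgeneral} that ${}^w\chi\notin\supp M$. So every morphism $C_c^\infty(X)\to I({}^w\chi)$ is zero.

(3) Take $D'=D$, and let $K$ be a hyperspecial maximal compact subgroup of $G$. For $w\in N$ and $\chi$ general, $T_w$ is an isomorphism. Rescale it by a rational function, so that it matches the $K$-fixed vectors with value $1$ at the identity, and call the result $T_w^0$. By (b), $\Hom_G(I(\chi),I({}^w\chi))$ is a line, so $T_w^0T_{w'}^0=T_{ww'}^0$. Hence
$$(w\cdot S)_\chi=T_w^0\circ S_{{}^{w^{-1}}\chi}$$
defines a semilinear action of $N$ on $\Hom_R(M,F)$. The action on $F$ is faithful, again by (b).

By (2), $W_X$ preserves $\underline S^{\mathring X}$. By Hilbert's Theorem 90, this space has a basis $S^1,\dots,S^h$ of $W_X$-fixed vectors. By (1), (2) and Corollary \ref{count}(2),
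$$\Hom_R(M,F)=\bigoplus_{w\in N/W_X}\underline S^{{}^w\mathring X}=\bigoplus_{w\in N/W_X}w\cdot\underline S^{\mathring X}.$$
So the $(w\cdot S^i)_\chi$, for $w\in N/W_X$ and $1\le i\le h$, form a basis of
$$\Hom_G(C_c^\infty(X),I(\chi))=\Hom_G(C_c^\infty(X),\pi_\chi)$$
for all $\chi$ in an $N$-stable dense open set of general characters.

Finally, let $\chi,\chi'$ lie in this set. If $S^i_\chi$ and $S^j_{\chi'}$ have the same kernel, then $\pi_\chi\simeq\pi_{\chi'}$. So $\chi={}^w\chi'$ for some $w\in W$, and $w\in N$ by (c). By Schur's lemma, $(w\cdot S^j)_\chi=T_w^0\circ S^j_{\chi'}$ is proportional to $S^i_\chi$. Both belong to the basis just found, so $i=j$ and $w\in W_X$. The converse holds because $S^i$ is fixed by $W_X$.\qed

\end{document}
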